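\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\V}{\mathcal V}
\newcommand{\Vs}{\mathcal V_{\mathrm{seq}}}
\newcommand{\Vp}{\mathcal V_{\mathrm{par}}}
\newcommand{\Ls}{\mathcal V'_{\mathrm{seq}}}
\newcommand{\Lp}{\mathcal V'_{\mathrm{par}}}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\AL}{\ensuremath{\mathrm{AL}\pi}}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\new}[1]{(\nu #1)}
\newcommand{\nil}{\mathbf 0}
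\newcommand{\hole}{[\cdot]}
\newcommand{\num}[1]{\ulcorner #1\urcorner}
\newcommand{\reds}{\twoheadrightarrow}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\newcommand{\Arr}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\exn}{\gtrsim}
\newcommand{\wbc}{\approx^{\mathrm c}}
\newcommand{\bb}{\mathrel{\dot\approx}}
\newcommand{\bcl}{\simeq_{\mathrm{AL}}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Body}{\mathsf{Body}}
\newcommand{\Msg}{\mathsf{Msg}}
\newcommand{\Off}{\mathsf{Offer}}
\newcommand{\Srv}{\mathsf{Srv}}
\newcommand{\Go}{\mathsf{Go}}
\newcommand{\Enter}{\mathsf{Enter}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\call}{\mathsf{call}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\Pro}{\mathsf P}

\title{Processes as Eager Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milner asked which $\lambda$-terms become equal when they are encoded into the
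$\pi$-calculus. For call-by-value the known answer, an equality of trees,
requires sequential evaluation and a restricted $\pi$-calculus. We study the
question in the unrestricted $\pi$-calculus, for Milner's two encodings, with
either parallel or sequential evaluation.

In three of the four cases, including the two parallel ones that Milner
considered, pure $\lambda$-terms turn out to be as hard to compare as arbitrary
processes: a computable map from processes to closed $\lambda$-terms preserves
and reflects barbed congruence. The equivalence induced on $\lambda$-terms is
$\Sigma^1_1$-complete. It is therefore not an equality of B\"ohm-like trees, it
has no complete proof system even with an $\omega$-rule, and it differs from the
one induced by contextual equivalence. In the fourth case we prove full
abstraction, for equivalences and for the contextual preorder, with respect to a
new refinement of Lassen's trees.
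\end{abstract}

\section*{Introduction}

Milner's encodings of the $\lambda$-calculus into the
$\pi$-calculus~\cite{Mil90,Mil92} allow a function to be tested by a concurrent
environment. Such an environment separates terms that no $\lambda$-context
separates, and Milner left open the problem of describing the terms that remain
equal. We call \emph{induced equivalence} the relation that holds between two
$\lambda$-terms when their encodings are barbed congruent. For call-by-name,
Sangiorgi proved that it is the equality of L\'evy-Longo Trees~\cite{San00}.

For call-by-value, Durier, Hirschkoff and Sangiorgi~\cite{DHS22} obtained an
answer of the same kind: the equality of Lassen's Eager Trees~\cite{Las05}, up
to $\eta$. Their theorem depends on two changes to Milner's setting. First, in
an application the function is evaluated before the argument, whereas Milner
runs the two in parallel. Second, the observer is confined to a subcalculus,
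either Internal $\pi$ or Asynchronous Local $\pi$ (\AL). They show that the
theorem is false without the second change, and they leave the effect of the
first one open. Their work thus covers neither parallel evaluation nor the
$\pi$-calculus itself.

Milner gave two clauses for a variable $x$ evaluated at a location $p$. The
encoding $\V$ sends $x$ itself, and the encoding $\V'$ sends a fresh link to $x$:
\[
\V\enc xp=\out px,
\qquad\qquad
\V'\enc xp=\new y(\out py\mid{!y(z,q).\out x{z,q}}).
\]
With parallel or sequential application this gives four encodings, $\Vp$, $\Lp$,
$\Vs$ and $\Ls$. One would expect each of them to induce some variant of tree
equality. Since the $\lambda$-calculus is confluent, one would also expect, as
in~\cite{DHS22}, that the choice of a behavioural equivalence on processes makes
no difference.

Our main result is that both expectations are wrong for $\Vp$, $\Lp$ and $\Vs$.
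For these encodings the induced equivalence is \emph{universal}: every
$\Sigma^1_1$ equivalence relation on the natural numbers reduces to it by a
computable map. One such relation is barbed congruence on the whole
$\pi$-calculus. Hence we can compute from each process $P$ a closed pure
$\lambda$-term $M_P$ such that
\begin{center}
$P$ and $Q$ are barbed congruent \quad iff \quad the encodings of $M_P$ and $M_Q$ are.
\end{center}
The tree equalities familiar in the $\lambda$-calculus are arithmetical
relations, and a universal relation is not even hyperarithmetical. So for these
encodings Milner's problem has no solution of the kind found in~\cite{San00,DHS22}.
For the parallel encodings this remains true if the observer is confined to \AL,
which answers negatively the question whether the \AL\ theorem of~\cite{DHS22}
has a parallel counterpart.

For the remaining encoding, $\Ls$, a tree characterisation does exist. The
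trees, which we call \emph{Rigid Trees}, refine Eager Trees by recording when a
call passes on an argument or a continuation unchanged. The resulting
classification is as follows.
\begin{center}
\begin{tabular}{l|ll}
 & contexts of $\pi$ & contexts of \AL\\ \hline
$\Vp$, $\Lp$ & universal (Theorem~\ref{t:univ}) & universal (Theorem~\ref{t:univ})\\
$\Vs$ & universal (Theorem~\ref{t:univ}) & $\eta$-Eager Trees~\cite{DHS22}\\
$\Ls$ & Rigid Trees (Theorem~\ref{t:trees}) & $\eta$-Eager Trees (Remark~\ref{r:al})
\end{tabular}
\end{center}

The universality proofs make a pure term behave as a nondeterministic process.
Given a directed graph, we write for each node a term that \emph{offers} to its
environment the terms for the successors of that node, each of them infinitely
often. Under parallel evaluation the offers accumulate on a single name, and the
environment receives any one of them. Under sequential evaluation only one offer
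exists at a time. However, $\V$ allows a term to export the name of a function
that it goes on calling. Each such call is either intercepted by the environment
or served by the function, and in the latter case the offer is silently
withdrawn. In both situations the order of the offers is unobservable, and only
the bisimilarity class of the node remains visible.

\paragraph{Further related work}
Other encodings that yield trees are studied in~\cite{SX18,SS23}. Jaber and
Sangiorgi~\cite{JS26} relate the sequential call-by-value encoding into Internal
$\pi$ to operational game semantics; there, bisimilarity and trace equivalence
agree on $\lambda$-terms. The failure of $\beta_v$ for $\V$, and its validity
for $\V'$, are due to Sangiorgi~\cite{San93}. The calculus \AL\ is due to Merro
and Sangiorgi~\cite{MS04}.

Xiao and Sun~\cite{XS26} have recently shown that equality of B\"ohm Trees is
$\Pi^0_1$-complete for simply typed terms with recursion. That result concerns
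the difficulty of comparing trees, whereas ours excludes a description by such
trees altogether. It is well known that weak bisimilarity can be
$\Sigma^1_1$-complete in models with explicit nondeterminism; see
e.g.~\cite{JS08}. To our knowledge, this has not been observed for the image of
the pure $\lambda$-calculus. We borrow from Fournet and Gonthier~\cite{FG05} the
idea of representing numbers by nested internal choices over finitely many
barbs. The step from transition systems to all $\Sigma^1_1$ equivalence
relations uses a theorem of Fokina et al.~\cite{FFH12}. The completeness proof
for Rigid Trees follows the method of~\cite{DHS22}, based on unique solution of
equations~\cite{DHS19}.

\paragraph{Structure of the paper}
Section~\ref{s:back} contains background material, and Section~\ref{s:enc} the
encodings and their basic laws. Section~\ref{s:graphs} represents transition
systems as graphs, and graphs as $\lambda$-terms. The representation is analysed
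for $\Lp$ in Section~\ref{s:par} and for $\Vs$ in Section~\ref{s:seq}.
Universality and its consequences are derived in Section~\ref{s:univ}.
Section~\ref{s:trees} treats $\Ls$, and Section~\ref{s:concl} concludes.

\section{Background material}\label{s:back}

A tilde denotes a tuple, and bound names are taken to be fresh.
Appendix~\ref{a:symbols} lists the behavioural relations we use.

\subsection{The call-by-value $\lambda$-calculus}

Terms, values and evaluation contexts are given by
\[
M::=x\mid\lambda x.M\mid MM,\qquad
V::=x\mid\lambda x.M,\qquad
E::=\hole\mid EM\mid VE.
\]
\emph{Eager reduction} is defined by $E[(\lambda x.M)V]\to E[M\{V/x\}]$. A term
$M$ either diverges or reduces to a normal form $N$, written $M\Downarrow N$. In
that case $N$ is a value or has a unique decomposition $E[xV]$. We write
$M\reds N$ if $N$ is obtained from $M$ by finitely many $\beta_v$-contractions,
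at arbitrary positions. As usual, $I=\lambda z.z$ and
$\Omega=(\lambda x.xx)(\lambda x.xx)$.

We fix numerals $\num n$ that are closed values and with which every total
computable function, and case analysis on its result, can be programmed. Scott
numerals will do~\cite{FS17}. The closed value $\mathsf{succ}$ satisfies
$\mathsf{succ}\,\num n\reds\num{n+1}$.

\subsection{The $\pi$-calculus}

We use the polyadic calculus without sum and matching:
\[
P::=\nil\ \big|\ a(\tilde b).P\ \big|\ \out a{\tilde b}.P\ \big|\ \new aP
\ \big|\ P\mid P\ \big|\ {!a(\tilde b).P}\ \big|\ K\langle\tilde a\rangle .
\]
Recursively defined constants $K$ are needed only for auxiliary processes in
Section~\ref{s:trees}. Contexts are finite and contain no constants. All
processes are well sorted. A \emph{value name} ($x,y,z,w,\dots$) carries a value
name and a continuation name, and a \emph{continuation name} ($p,q,r$) carries a
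value name. The $\lambda$-variables are value names. We abbreviate
$\new c(\overline c\mid c.P)$, for $c$ fresh, as $\tau.P$.

A process is \emph{asynchronous} if all its outputs have continuation $\nil$. It
belongs to \AL\ if, moreover, no name bound by an input is the subject of an
input.

Transitions $P\arr\mu P'$ are those of the standard early
semantics~\cite{SW01}. We write $\Longrightarrow$ for a sequence of zero or more
$\tau$-transitions, and $\Arr\mu$ for ${\Longrightarrow}\arr\mu{\Longrightarrow}$.
With $\hat\mu$ in place of $\mu$, a $\tau$-transition may be omitted. The
\emph{barb} $P{\downarrow_a}$ holds if $P$ has an output transition at $a$, and
$P{\Downarrow_a}$ holds if $P\Longrightarrow P'$ with $P'{\downarrow_a}$.

\subsection{Behavioural relations}

\begin{definition}
\emph{Barbed bisimilarity} $\bb$ is the largest symmetric relation such that,
whenever $P\bb Q$, $P{\downarrow_a}$ implies $Q{\Downarrow_a}$, and
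$P\arr\tau P'$ implies $Q\Longrightarrow Q'$ with $P'\bb Q'$.

\emph{Barbed congruence} $P\simeq Q$ holds if $C[P]\bb C[Q]$ for all contexts
$C$. Restricting $C$ to \AL\ gives $\bcl$. The \emph{contextual preorder}
$P\le Q$ holds if $C[P]{\Downarrow_a}$ implies $C[Q]{\Downarrow_a}$ for all $C$
and $a$. \emph{Contextual equivalence} is ${\le}\cap{\ge}$.
\end{definition}

We write $\sim$ and $\approx$ for strong and weak early bisimilarity, and
$P\wbc Q$ if $P\sigma\approx Q\sigma$ for all substitutions $\sigma$. The
relation $\wbc$ is a congruence and is included in $\simeq$.

\emph{Expansion} $\exn$ is the largest relation such that, whenever $P\exn Q$,
$P\arr\mu P'$ implies $Q\arr{\hat\mu}Q'$ with $P'\exn Q'$, and $Q\arr\mu Q'$
implies $P\Arr\mu P'$ with $P'\exn Q'$. It is a preorder between $\sim$ and
$\approx$, it is preserved by parallel composition and restriction, and
$\tau.P\exn P$.

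A law for $\sim$, $\exn$ or $\approx$ that holds under all substitutions can be
applied in any context~\cite{SW01}. This is the case for every algebraic law
below, because each is derived from structural congruence and
Lemmas~\ref{l:laws} and~\ref{l:silent}. We use this fact without further mention.

\subsection{Proof techniques}

The next three lemmas are standard in substance~\cite{SW01}. They are proved in
Appendix~\ref{a:proofs}.

\begin{lemma}\label{l:laws}
The following laws hold under all substitutions.
\begin{enumerate}
\item \emph{(Garbage)} $\new a\,a(\tilde b).P\sim\nil$ and
$\new a\,{!a(\tilde b).P}\sim\nil$.
\item \emph{(Private step)} If all unguarded prefixes of $P$ have restricted
subjects, and $P\arr\tau P'$ is the only transition of $P$, then $P\sim\tau.P'$.
\item \emph{(Inlining)} Let $P$ be asynchronous. Suppose that $x$ occurs in $P$
only as the subject of outputs, and does not occur in $R$. Let $P'$ be $P$ with
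each $\out x{\tilde b}$ replaced by $R\{\tilde b/\tilde z\}$. Then
$\new x(P\mid{!x(\tilde z).R})\exn P'$.
\item \emph{(Absorption)} If $S$ is a replicated input and $C$ binds no free
name of $S$, then $S\mid C[P]\sim S\mid C[S\mid P]$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:silent}
If $P\exn\tau.Q$, then every transition of $P$ has the form $P\arr\tau P'$ with
$P'\exn Q$. If $P_n\exn\tau.P_{n+1}$ for all $n$, then $P_0\exn\nil$.
\end{lemma}

\begin{lemma}[Up to context and expansion]\label{l:upto}
Let $\R$ be symmetric and closed under substitutions. Suppose that whenever
$P\R Q$ and $P\arr\mu P'$, there are $Q'$, a context $C$ with any number of
holes, and tuples $\tilde P\R\tilde Q$, such that
\[
Q\Arr{\hat\mu}Q',\qquad P'\exn C[\tilde P],\qquad Q'\exn C[\tilde Q].
\]
Then ${\R}\subseteq{\wbc}$.
\end{lemma}

Section~\ref{s:trees} uses two further results. A \emph{ground} transition
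sequence is one in which inputs receive only distinct fresh names, and
\emph{ground bisimilarity} is weak bisimilarity for such transitions. A
\emph{guarded system of equations} is a countable family
$X_i=(\tilde a_i)\,P_i$, where $P_i$ has its free names among $\tilde a_i$ and
may contain calls $X_j\langle\tilde b\rangle$ underneath prefixes. Its
\emph{syntactic solution} consists of the constants defined by these equations.

\begin{theorem}\label{t:usol}
In the asynchronous $\pi$-calculus:
\begin{enumerate}
\item ground bisimilarity coincides with $\wbc$ \cite{San00,SW01};
\item if the syntactic solution of a guarded system, applied to fresh names,
cannot reach an infinite sequence of $\tau$-transitions by ground transitions,
then the system has a unique solution up to ground bisimilarity \cite{DHS19}.
\end{enumerate}
\end{theorem}

\section{Milner's encodings}\label{s:enc}

\subsection{The four encodings}

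We follow the polyadic presentation of~\cite{DHS22,SW01}. The clauses for
variables were given in the Introduction. For each of the four encodings $\E$,
the other clauses are
\begin{align*}
\E\enc{\lambda x.M}p&=\new y(\out py\mid{!y(x,q).\E\enc Mq}),\\
\E\enc{MN}p&=\new q\big(\E\enc Mq\mid q(y).\new r(\E\enc Nr\mid r(w).\out y{w,p})\big)
&&\text{(sequential)},\\
\E\enc{MN}p&=\new{q,r}\big(\E\enc Mq\mid\E\enc Nr\mid q(y).r(w).\out y{w,p}\big)
&&\text{(parallel)}.
\end{align*}
The replicated input of a value is often written as the continuation of the
output $\out py$. Since $y$ is private, the two forms are strongly bisimilar
under all substitutions. With our form, all encodings belong to \AL. The
equivalence induced by $\E$ relates $M$ and $N$ if $\E\enc Mp\simeq\E\enc Np$.

\subsection{Laws of the encodings}

Plain brackets $\enc\cdot$ always denote $\Ls$ or $\Lp$. To treat all values
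alike we introduce an auxiliary term $x@z$, which is not a value, and we set
\[
\enc{x@z}p=\out x{z,p},\qquad
x\langle z\rangle=x@z,\qquad
(\lambda x.M)\langle z\rangle=M\{z/x\},
\]
\[
\enc{y:=V}={!y(z,q).\enc{V\langle z\rangle}q}.
\]
Then $\enc Vp=\new y(\out py\mid\enc{y:=V})$ for every value $V$.

\begin{lemma}\label{l:enc}
Items 1 and 2 hold for both $\Ls$ and $\Lp$.
\begin{enumerate}
\item $\enc{(\lambda x.M)V}p\exn\tau.\enc{M\{V/x\}}p$. Hence $M\reds N$ implies
$\enc Mp\exn\enc Np$.
\item $\enc{xV}p\exn\new w(\out x{w,p}\mid\enc{w:=V})$.
\item For $\Ls$: $\enc{VM}p\exn\new q(\enc Mq\mid q(z).\enc{V\langle z\rangle}p)$.
\item For $\Lp$: $\enc{\Omega MN}p\exn\new r\enc Mr\mid\new r\enc Nr$.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $\enc{V'V}p$ makes three private steps, at $q$, $r$ and $y$, after
which $\enc{y:=V'}$ is garbage. Thus
\[
\enc{V'V}p\exn\tau.\new w(\enc{V'\langle w\rangle}p\mid\enc{w:=V}).
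\]
Taking $V'=x$ gives (2). Let $V'=\lambda x.M$. In $\enc{M\{w/x\}}p$ the name $w$
occurs only in links $!y(z,q).\out w{z,q}$. Inlining $w$ turns each of these
into $\enc{y:=V}$, which gives (1).

For (3), one private step leads to
$\new y(\enc{y:=V}\mid\new q(\enc Mq\mid q(z).\out y{z,p}))$, and we inline $y$.

For (4), item (1) and Lemma~\ref{l:silent} give $\enc\Omega q\exn\nil$. The
input at $q$ in $\enc{\Omega M}p$ is then garbage, so
$\enc{\Omega M}p\exn\new r\enc Mr$. The right-hand side does not contain $p$, so
the same argument applies to the outer application.
\end{proof}

The link encodings can be recovered inside the other two. Let $M^\circ$ be $M$
with every occurrence of a variable $x$ replaced by $\lambda z.xz$.

\begin{lemma}\label{l:circ}
For either evaluation order, $\V\enc{M^\circ}p\exn\V'\enc Mp$.
\end{lemma}

\begin{proof}
Two private steps give $\V\enc{xz}q\exn\out x{z,q}$, and hence
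$\V\enc{\lambda z.xz}p\exn\V'\enc xp$. The other clauses of the two encodings
are identical.
\end{proof}

The following lemma allows us to work with open terms and to close them at the end.

\begin{lemma}\label{l:close}
Let $\E$ be any of the four encodings and $\asymp$ any of $\wbc$, $\simeq$,
$\bcl$. Then $\E\enc Mp\asymp\E\enc Np$ iff
$\E\enc{\lambda x.M}p\asymp\E\enc{\lambda x.N}p$.
\end{lemma}

\begin{proof}
Each of the three relations contains $\wbc$ and is preserved by the encodings of
$\lambda$-contexts. It therefore suffices to check that
$\E\enc{(\lambda x.M)x}p\exn\E\enc Mp$. For $\V'$ this is
Lemma~\ref{l:enc}(1). For $\V$ it follows by three private steps and garbage
collection.
\end{proof}

\begin{remark}\label{r:al}
By~\cite{DHS22}, $\Vs$ induces $\eta$-Eager-Tree equality under $\bcl$; in
particular it equates $x$ and $\lambda z.xz$. With Lemma~\ref{l:circ} we get
$\Vs\enc Mp\bcl\Vs\enc{M^\circ}p\bcl\Ls\enc Mp$. So under $\bcl$ the two
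sequential encodings induce the same equivalence.
\end{remark}

\section{Graphs as $\lambda$-terms}\label{s:graphs}

\subsection{From transition systems to graphs}

\begin{definition}
An \emph{effective graph} has the positive integers as nodes. The nodes
$1,\dots,5$ are \emph{sinks} and have no successors. The other nodes are
\emph{inner}. A computable function assigns to each inner node $s$ an infinite
sequence $s_0,s_1,\dots$ that lists its successors, each of them infinitely often.
\end{definition}

\emph{Strong bisimilarity} of nodes, $s\sim t$, is the largest bisimulation for
the edge relation that relates a sink only to itself.

We also fix value names $a_1,\dots,a_5$ and regard the graph as a reduction
system. Its edges are $\tau$-transitions, the sink $j$ has the single barb
$a_j$, and inner nodes have no barb. Barbed bisimilarity is then an equivalence
relation on nodes and processes together. It does not count steps, so we have to
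make depth and labels visible by other means.

\begin{proposition}\label{p:graph}
Consider a labelled transition system whose states and labels are natural
numbers and whose transition relation is recursively enumerable. There are an
effective graph and a computable map $s\mapsto\hat s$ from states to inner nodes
such that:
\begin{enumerate}
\item if $s$ and $t$ are strongly bisimilar, then $\hat s\sim\hat t$;
\item if $\hat s\bb\hat t$, then $s$ and $t$ are strongly bisimilar.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be a computable pairing function. Up to coding,
the graph has, besides the sinks, three kinds of nodes.
\begin{itemize}
\item \emph{Counters} $X(i,m)$, for $i\in\{1,2,3\}$ and $m\in\Nat$. The node
$X(i,0)$ is the sink $i$. The successors of $X(i,m+1)$ are the two nodes
$X(j,m)$ with $j\ne i$.
\item \emph{Tags} $Y(m)$, with successors $X(1,m)$ and the sink $4$.
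\item \emph{State nodes} $(s,\alpha,n)$, where $s$ is a state, $\alpha$ a label
and $n\in\Nat$. The successors are the sink $5$, the tag
$Y(\langle n,\alpha\rangle)$, and all $(s',\beta,n+1)$ with $s\arr\beta s'$.
\end{itemize}
The successors of an inner node are uniformly recursively enumerable, and one of
them can be computed outright. They can therefore be listed computably with
infinite repetition. We set $\hat s=(s,0,0)$.

For (1), relate $(s,\alpha,n)$ to $(t,\alpha,n)$ whenever $s$ and $t$ are
bisimilar, and relate every node to itself. This is a bisimulation.

For (2), write $u\preceq v$ if $u$ is barbed bisimilar to some node reachable
from $v$ in zero or more steps. This is a preorder containing $\bb$. We make
three observations.

\emph{(a) If $i\ne j$ then $X(i,m)\not\preceq X(j,m)$.} For $m=0$ the barbs
differ. Suppose that $X(i,m+1)\preceq X(j,m+1)$. Since $X(j,m)$ is a successor
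of $X(i,m+1)$, we get $X(j,m)\preceq X(j,m+1)$. So either
$X(j,m)\preceq X(l,m)$ for some $l\ne j$, or $X(j,m)\bb X(j,m+1)$. In the second
case $X(l,m)\preceq X(j,m)$ for $l\ne j$. Both cases contradict the induction
hypothesis.

\emph{(b) If $Y(m)\bb v$ then $v=Y(m)$.} Only tags reach the sink $4$ and one of
the sinks $1,2,3$ without reaching $5$. So $v=Y(m')$ for some $m'$. Matching the
descendants that do not reach $4$ gives $X(1,m)\preceq X(1,m')$ and conversely.
If $m<m'$, then $X(1,m')$ reaches some $X(j,m)$ with $j\ne1$. Hence
$X(j,m)\preceq X(1,m)$, contradicting (a). The case $m'<m$ is symmetric.

\emph{(c) If $(s,\alpha,n)\bb v$ then $v=(t,\alpha,n)$ for some $t$.} Only state
nodes reach both $4$ and $5$, so $v$ is a state node. By (b) the two nodes reach
the same tags. The tags reachable from $(s,\alpha,n)$ are
$Y(\langle n,\alpha\rangle)$ and tags $Y(\langle n',\gamma\rangle)$ with $n'>n$.
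They therefore determine $n$ and $\alpha$.

Now suppose $(s,\alpha,n)\bb(t,\alpha,n)$ and $s\arr\beta s'$. The node
$(s',\beta,n+1)$ is barbed bisimilar to a descendant of $(t,\alpha,n)$. By (c)
this descendant has the form $(t',\beta,n+1)$. It is thus an immediate
successor, and $t\arr\beta t'$. Hence the pairs $(s,t)$ such that
$(s,\alpha,n)\bb(t,\alpha,n)$ for some $\alpha,n$ form a bisimulation.
\end{proof}

\subsection{Processes that follow a graph}

From now on we fix an effective graph. Both soundness proofs use the following
criterion.

\begin{lemma}\label{l:track}
Let a set $\mathcal P_s$ of processes be given for each node $s$. Write
$P\rhd s$ if $P\exn P_0$ for some $P_0\in\mathcal P_s$. Suppose that every
$P_0\in\mathcal P_s$ satisfies these conditions:
\begin{enumerate}
\item if $s$ is the sink $j$, then $P_0$ has no $\tau$-transition and its only
barb is $a_j$;
\item if $s$ is inner, then $P_0$ has no barb, and $P_0\arr\tau P'$ implies
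$P'\rhd s$ or $P'\rhd s'$ for a successor $s'$ of $s$;
\item for each successor $s'$ of $s$ there is $P'$ with $P_0\Longrightarrow P'$
and $P'\rhd s'$.
\end{enumerate}
Then $P\rhd s$ implies $P\bb s$.
\end{lemma}

\begin{proof}
We check that $\rhd$ and its converse form a barbed bisimulation. Let
$P\exn P_0\in\mathcal P_s$. A $\tau$-transition of $P$ is matched by at most one
$\tau$-transition of $P_0$. By (1) and (2), it is therefore matched by at most
one edge from $s$. An edge from $s$ is matched by $P_0$, by (3), and hence by
$P$. A barb of $P$ is a barb of $P_0$, and hence of $s$. Finally, a barb of $s$
is a barb of $P_0$, and hence a weak barb of $P$.
\end{proof}

\subsection{The terms}\label{s:terms}

Since $s_i$ is computable from $s$ and $i$, there is a value $D$, with free
variables among $a_1,\dots,a_5$, such that for each inner $s$ and each value $U$,
\[
D\,\num s\,\num i\,U\reds
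\begin{cases}
a_j&\text{if $s_i$ is the sink $j$,}\\
U\,\num{s_i}&\text{if $s_i$ is inner.}
\end{cases}
\]
The construction is parametrised by a term $\Off(x,V,L)$, which offers the value
$V$ and goes on as $L$. It will be
\[
\Omega\,(xV)\,L\quad\text{in Section~\ref{s:par}},
\qquad\qquad
(\lambda u.L)(fV)\quad\text{in Section~\ref{s:seq}},
\]
where $u$ is fresh and $f$ is a fixed free variable. We define
\begin{align*}
W&=\lambda g\,n\,m\,x.\;
\big(\lambda v.\,\Off(x,\,v,\;g\,g\,n\,(\mathsf{succ}\,m)\,x)\big)\;
\big(D\,n\,m\,(\lambda n'.\lambda y.\,g\,g\,n'\,\num0\,y)\big),\\
L_{s,i}(x)&=W\,W\,\num s\,\num i\,x,\\
A_s&=\begin{cases}
a_j&\text{if $s$ is the sink $j$,}\\
\lambda x.L_{s,0}(x)&\text{if $s$ is inner.}
\end{cases}
\end{align*}
For $s$ inner we have
$L_{s,i}(x)\reds(\lambda v.\,\Off(x,v,L_{s,i+1}(x)))\,A_{s_i}$. Thus, by
Lemma~\ref{l:enc}(1),
\begin{equation}\label{e:loop}
\enc{L_{s,i}(x)}p\;\exn\;\tau.\enc{\Off(x,A_{s_i},L_{s,i+1}(x))}p .
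\end{equation}
We write $\Val_s(w)$ for $\enc{w:=A_s}$. It has the form
$!w(x,r).\Body_s(x,r)$, where $\Body_j(x,r)=\out{a_j}{x,r}$ for a sink $j$, and
$\Body_s(x,r)=\enc{L_{s,0}(x)}r$ for $s$ inner.

\section{Parallel evaluation}\label{s:par}

In this section $\enc\cdot$ is $\Lp$, and $\Off(x,V,L)=\Omega\,(xV)\,L$.

\subsection{Pools of offers}

For a node $u$ and an inner node $s$, define
\[
\Msg_u(x)=\new{w,r}(\out x{w,r}\mid\Val_u(w)),
\qquad
B_{s,i}(x)=\new r\enc{L_{s,i}(x)}r .
\]
By~\eqref{e:loop} and Lemma~\ref{l:enc}(2,4),
\begin{equation}\label{e:pool}
\enc{L_{s,i}(x)}r\exn\tau.(\Msg_{s_i}(x)\mid B_{s,i+1}(x)),
\qquad
B_{s,i}(x)\exn\tau.(\Msg_{s_i}(x)\mid B_{s,i+1}(x)).
\end{equation}
A \emph{pool for $s$ at $x$} is a process
\[
\Msg_{u_1}(x)\mid\dots\mid\Msg_{u_n}(x)\mid B_{s,i}(x),
\]
where $n,i\ge0$ and $u_1,\dots,u_n$ are successors of $s$. By~\eqref{e:pool},
$\Body_s(x,r)\exn\Pi$ for some pool $\Pi$ for $s$ at $x$.

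\begin{lemma}\label{l:pool}
Let $\Pi$ be a pool for $s$ at $x$, and let $\mu$ be the bound output
$\new{w,r}\out x{w,r}$. Below, $\Pi'$ denotes some pool for $s$ at $x$.
\begin{enumerate}
\item Every transition of $\Pi$ is either $\Pi\arr\tau{\exn}\;\Pi'$, or
$\Pi\arr\mu{\exn}\;\Val_u(w)\mid\Pi'$ for a successor $u$ of $s$.
\item For every successor $u$ of $s$ we have $\Pi\Arr\mu{\exn}\;\Val_u(w)\mid\Pi'$.
\item $\new x\Pi\exn\nil$.
\end{enumerate}
Items 1 and 2 also hold after applying a substitution to all the processes.
\end{lemma}

\begin{proof}
(1) The only transition of $\Msg_u(x)$ is its output. By~\eqref{e:pool} and
Lemma~\ref{l:silent}, $B_{s,i}(x)$ has only $\tau$-transitions, and each leads
to an expansion of $\Msg_{s_i}(x)\mid B_{s,i+1}(x)$. No component has an input
transition, so the components cannot communicate, whatever substitution is applied.

(2) There is $l\ge i$ with $s_l=u$. Applying~\eqref{e:pool} repeatedly shows
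that $\Pi$ expands a pool containing $\Msg_u(x)$.

(3) By (1), the pairs $(\new xP,\nil)$ in which $P$ expands a pool at $x$ form
an expansion relation.
\end{proof}

\subsection{Soundness}

The observer calls the current node with a fresh name $x$, accepts one offer at
$x$, and starts again with the value it has received:
\[
\Srv={!p(y).\new{x,r}(\out y{x,r}\mid x(w,q).\out pw)},
\qquad
O=\new p(\hole\mid\Srv).
\]
The context $O$ belongs to \AL\ and does not depend on the graph.

\begin{proposition}[Soundness]\label{p:par:sound}
For every node $s$ we have $O[\enc{A_s}p]\bb s$. Hence
$\enc{A_s}p\bcl\enc{A_t}p$ implies $s\bb t$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{l:track}. For $s$ inner, $\mathcal P_s$ consists of the processes
\[
\new p\big(\Srv\mid\new x(\Pi\mid x(w,q).\out pw)\big),
\qquad\text{$\Pi$ a pool for $s$ at $x$.}
\]
For a sink $j$, $\mathcal P_j$ has the single member
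$\new p(\Srv\mid\new{x,r}(\out{a_j}{x,r}\mid x(w,q).\out pw))$, which satisfies
condition (1).

Let $\Enter(s)=O[\enc{A_s}p]$. Two private steps and garbage collection give
\[
\Enter(s)\exn\new p\big(\Srv\mid\new{x,r}(\Body_s(x,r)\mid x(w,q).\out pw)\big).
\]
Hence $\Enter(s)\rhd s$ for every node $s$.

Let $s$ be inner. By Lemma~\ref{l:pool}(1), a member of $\mathcal P_s$ has no
barb and has two kinds of $\tau$-transition. A $\tau$-transition of the pool
leads to a process $P'\rhd s$. A communication at $x$ leads, for some successor
$u$ of $s$, to an expansion of
\[
\new p\big(\Srv\mid\new w(\out pw\mid\Val_u(w))\mid\new x\Pi'\big).
\]
By Lemma~\ref{l:pool}(3) this process expands $\Enter(u)$, and
$\Enter(u)\rhd u$. This proves condition (2). By Lemma~\ref{l:pool}(2), every
successor $u$ can be obtained in this way, which proves condition (3).
\end{proof}

\subsection{Completeness}

\begin{proposition}[Completeness]\label{p:par:comp}
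If $s\sim t$ are inner nodes, then $\enc{A_s}p\wbc\enc{A_t}p$.
\end{proposition}

\begin{proof}
Let $\R$ contain all substitution instances of pairs $(\Pi_1,\Pi_2)$, where
$\Pi_1$ is a pool for $s$ at $x$, $\Pi_2$ is a pool for $t$ at $x$, and $s\sim t$.
We check the hypothesis of Lemma~\ref{l:upto}. The substitution plays no role
and is left implicit. By Lemma~\ref{l:pool}(1) there are two kinds of challenge.

If $\Pi_1\arr\tau{\exn}\;\Pi_1'$, then $\Pi_2$ does not move, and
$\Pi_1'\R\Pi_2$.

Suppose $\Pi_1\arr\mu{\exn}\;\Val_u(w)\mid\Pi_1'$. Choose a successor $v$ of $t$
with $u\sim v$. By Lemma~\ref{l:pool}(2),
$\Pi_2\Arr\mu{\exn}\;\Val_v(w)\mid\Pi_2'$, and $\Pi_1'\R\Pi_2'$. If $u$ is a
sink then $u=v$, and we use the context $\Val_u(w)\mid\hole$. Otherwise
$\Body_u(x',r')$ and $\Body_v(x',r')$ expand pools at $x'$ for $u$ and for $v$.
These pools are related by $\R$, and we use the context
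$!w(x',r').\hole_1\mid\hole_2$.

Thus ${\R}\subseteq{\wbc}$. It follows that $\Body_s(x,r)\wbc\Body_t(x,r)$, and
we conclude because $\wbc$ is a congruence.
\end{proof}

\section{Sequential evaluation with free outputs}\label{s:seq}

We now obtain the same two properties for $\Vs$. In this section $\enc\cdot$ is
$\Ls$, and $\Off(x,V,L)=(\lambda u.L)(fV)$.

\subsection{Offers that can be withdrawn}

For an inner node $s$, and a further free variable $e$, let
\[
N_s=\big(\lambda f.\,(\lambda u.A_s^\circ)(e\,f)\big)\;I .
\]
This term binds $f$ to the identity, sends $f$ to the environment, and then
returns $A_s^\circ$. Under $\Vs$, the identity located at $f$ is the process
\[
S={!f(z,q).\out qz}.
\]

\begin{lemma}\label{l:N}
$\Vs\enc{N_s}p\exn F_s$, where
$F_s=\new f\big(S\mid\new q(\out e{f,q}\mid q(u).\enc{A_s}p)\big)$.
\end{lemma}

\begin{proof}
Three private steps and garbage collection lead to
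$\new f(S\mid\Vs\enc{(\lambda u.A_s^\circ)(ef)}p)$. One private step and
inlining, as in Lemma~\ref{l:enc}(3), turn the second component into
$\new q(\Vs\enc{ef}q\mid q(u).\Vs\enc{A_s^\circ}p)$. Finally,
$\Vs\enc{ef}q\exn\out e{f,q}$ by two private steps, and Lemma~\ref{l:circ} applies.
\end{proof}

For $s$ inner, define the following processes, in which $x$ and $p$ occur free:
\[
T_{s,i}=\enc{L_{s,i}(x)}p,
\qquad
G_{s,i}=\new{w,q}\big(\out f{w,q}\mid\Val_{s_i}(w)\mid q(u).T_{s,i+1}\big).
\]
Thus $T_{s,0}=\Body_s(x,p)$. By~\eqref{e:loop} and Lemma~\ref{l:enc}(2,3),
\begin{equation}\label{e:TG}
T_{s,i}\exn\tau.G_{s,i}.
\end{equation}
The only transition of $G_{s,i}$ is its output at $f$. If $S$ receives this
output, the offer is withdrawn:
\begin{equation}\label{e:skip}
S\mid G_{s,i}\;\arr\tau\;\sim\;
S\mid\new{w,q}\big(\out qw\mid\Val_{s_i}(w)\mid q(u).T_{s,i+1}\big)
\;\exn\;S\mid T_{s,i+1}.
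\end{equation}
The last step is a private step at $q$, after which $\Val_{s_i}(w)$ is garbage.
Iterating \eqref{e:TG} and~\eqref{e:skip} gives, under any substitution,
\begin{equation}\label{e:reach}
S\mid T_{s,i}\Longrightarrow{\exn}\;S\mid G_{s,l}
\quad\text{and}\quad
S\mid G_{s,i}\Longrightarrow{\exn}\;S\mid G_{s,l}
\qquad\text{for all }l\ge i.
\end{equation}

\subsection{Soundness}

The observer receives $f$ and competes with $S$ for the messages at $f$. Let
\[
\Go(w)=\new{x,r}\out w{x,r},\qquad J={!f(w,q').\Go(w)},
\]
\[
O'=\new{e,p}\big(\hole\mid e(f,q).(\out qf\mid J)\mid p(w).\Go(w)\big).
\]
This context is asynchronous. It is not in \AL, because it listens at the
received name $f$.

\begin{proposition}[Soundness]\label{p:seq:sound}
For every inner node $s$ we have $O'[\Vs\enc{N_s}p]\bb s$. Hence
$\Vs\enc{N_s}p\simeq\Vs\enc{N_t}p$ implies $s\bb t$.
\end{proposition}

\begin{proof}
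We again apply Lemma~\ref{l:track}. Write $Z[P]$ for
$\new f(S\mid J\mid\new{x,p}P)$. For $s$ inner, $\mathcal P_s$ consists of all
$Z[T_{s,i}]$ and $Z[G_{s,i}]$. For a sink $j$, the only member of $\mathcal P_j$
is $Z[\out{a_j}{x,p}]$, which satisfies condition (1). For any node $s$ let
\[
\Enter(s)=\new f\big(S\mid J\mid\new w(\Val_s(w)\mid\Go(w))\big).
\]
One private step gives $\Enter(s)\exn Z[\Body_s(x,p)]$, so $\Enter(s)\rhd s$.
For $s$ inner, three private steps, at $e$, $q$ and $p$, give
$O'[F_s]\exn\Enter(s)$. By Lemma~\ref{l:N}, $O'[\Vs\enc{N_s}p]\rhd s$.

Let $s$ be inner. No member of $\mathcal P_s$ has a barb. By~\eqref{e:TG} and
Lemma~\ref{l:silent}, every $\tau$-transition of $Z[T_{s,i}]$ leads to an
expansion of $Z[G_{s,i}]$. The process $Z[G_{s,i}]$ has two $\tau$-transitions.
If $S$ receives the offer, the result expands $Z[T_{s,i+1}]$, by~\eqref{e:skip}.
If $J$ receives it, the input $q(u).T_{s,i+1}$ becomes garbage, and the result
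is strongly bisimilar to $\Enter(s_i)$. This proves condition (2).

For condition (3), let $s'$ be a successor of $s$. Choose $l\ge i$ with
$s_l=s'$, apply~\eqref{e:reach}, and let $J$ receive the offer.
\end{proof}

\subsection{Completeness}

\begin{proposition}[Completeness]\label{p:seq:comp}
If $s\sim t$ are inner nodes, then $\Vs\enc{N_s}p\wbc\Vs\enc{N_t}p$.
\end{proposition}

\begin{proof}
Let $\R$ contain all substitution instances of pairs
$(S\mid T_{s,i},\;S\mid T_{t,j})$, where $s\sim t$ are inner and $i,j$ are
arbitrary. We apply Lemma~\ref{l:upto}, again leaving the substitution implicit.
By~\eqref{e:TG}, $T_{s,i}$ has only $\tau$-transitions, so it cannot communicate
with $S$. There are therefore two kinds of challenge.

An input of $S$ is answered by the same input, using a context $\out qz\mid\hole$.

A $\tau$-transition of $T_{s,i}$ leads to an expansion of $S\mid G_{s,i}$.
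Choose $l\ge j$ with $s_i\sim t_l$. This is possible because every successor of
$t$ is listed infinitely often. By~\eqref{e:reach}, the other process can answer
with an expansion of $S\mid G_{t,l}$. If $s_i$ is inner, let
\[
C=S\mid\new{w,q}\big(\out f{w,q}\mid{!w(x',r).\hole_1}\mid q(u).\hole_2\big).
\]
By absorption,
\begin{align*}
S\mid G_{s,i}&\sim C[\,S\mid\Body_{s_i}(x',r),\;S\mid T_{s,i+1}\,],\\
S\mid G_{t,l}&\sim C[\,S\mid\Body_{t_l}(x',r),\;S\mid T_{t,l+1}\,],
\end{align*}
and the processes in corresponding holes are related by $\R$. If $s_i$ is a
sink, then $s_i=t_l$, and we keep their common body in the context in place of
the first hole.

Thus $S\mid\Body_s(x,r)\wbc S\mid\Body_t(x,r)$. By absorption we may replace
$\Body_s(x,r)$ with $S\mid\Body_s(x,r)$ inside $F_s$, and likewise for $t$.
Hence $F_s\wbc F_t$, and Lemma~\ref{l:N} concludes the proof.
\end{proof}

\section{Universality}\label{s:univ}

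We use standard facts about the arithmetical and analytical
hierarchies~\cite{Rog67}, together with the following result.

\begin{theorem}[\cite{FFH12}]\label{t:ffh}
For every $\Sigma^1_1$ equivalence relation $\equiv$ on $\Nat$ there is a
uniformly computable sequence of trees $\mathfrak T_n\subseteq\Nat^{<\omega}$
such that $m\equiv n$ iff $\mathfrak T_m$ and $\mathfrak T_n$ are isomorphic.
\end{theorem}

\begin{theorem}[Universality]\label{t:univ}
Let $\E$ be $\Vp$, $\Lp$ or $\Vs$, and let $\equiv$ be a $\Sigma^1_1$
equivalence relation on $\Nat$. There is a computable sequence of closed
$\lambda$-terms $M_n$ such that, for all $m$ and $n$,
\[
m\equiv n
\quad\text{iff}\quad\E\enc{M_m}p\wbc\E\enc{M_n}p
\quad\text{iff}\quad\E\enc{M_m}p\simeq\E\enc{M_n}p .
\]
For $\Vp$ and $\Lp$, these conditions are also equivalent to
$\E\enc{M_m}p\bcl\E\enc{M_n}p$.
\end{theorem}

\begin{proof}
Take the trees of Theorem~\ref{t:ffh}, viewed as structures with the prefix
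order. Define a transition system whose states are the pairs $(n,\tilde b)$,
with $\tilde b$ a finite tuple of elements of $\mathfrak T_n$. For each
$b'\in\mathfrak T_n$ there is a transition from $(n,\tilde b)$ to
$(n,\tilde bb')$, labelled by the set of atomic formulas that the tuple
$\tilde bb'$ satisfies. This transition relation is recursively enumerable.

An isomorphism between $\mathfrak T_m$ and $\mathfrak T_n$ yields a bisimulation
relating $(m,\varepsilon)$ and $(n,\varepsilon)$. Conversely, such a
bisimulation yields a back-and-forth system, and hence an isomorphism, since the
trees are countable. Apply Proposition~\ref{p:graph}, and let $s(n)$ be the node
associated with $(n,\varepsilon)$. Then
\[
m\equiv n\;\text{ implies }\;s(m)\sim s(n),
\qquad\qquad
s(m)\bb s(n)\;\text{ implies }\;m\equiv n.
\]

For $\Lp$, take $M_n=\lambda a_1\cdots a_5.A_{s(n)}$, with the terms of
Section~\ref{s:par}. By Proposition~\ref{p:par:comp} and Lemma~\ref{l:close},
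$m\equiv n$ implies that the encodings are related by $\wbc$. They are then
related by $\simeq$, and hence by $\bcl$. By Lemma~\ref{l:close} and
Proposition~\ref{p:par:sound}, this in turn implies $m\equiv n$.

For $\Vp$, take the terms $M_n^\circ$ and use Lemma~\ref{l:circ}.

For $\Vs$, take $M_n=\lambda a_1\cdots a_5\,e.N_{s(n)}$, and argue as for $\Lp$
with Propositions~\ref{p:seq:comp} and~\ref{p:seq:sound}.
\end{proof}

\begin{corollary}\label{c:univ}
Let $\asymp$ be the equivalence on closed $\lambda$-terms induced by $\Vp$,
$\Lp$ or $\Vs$ under $\simeq$, or by $\Vp$ or $\Lp$ under $\bcl$.
\begin{enumerate}
\item The relation $\asymp$ is $\Sigma^1_1$-complete.
\item There is a computable map $P\mapsto M_P$, from $\pi$-calculus processes
without constants to closed $\lambda$-terms, such that $P\simeq Q$ iff
$M_P\asymp M_Q$.
\item There is no assignment of sets $\mathcal T(M)\subseteq\Nat$ to terms, with
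the predicate $n\in\mathcal T(M)$ hyperarithmetical, such that $M\asymp N$ iff
$\mathcal T(M)=\mathcal T(N)$.
\item No proof system whose set of theorems is $\Pi^1_1$ is sound and complete
for $\asymp$.
\item Some closed terms that are not related by $\asymp$ have contextually
equivalent encodings, for the same class of contexts.
\end{enumerate}
\end{corollary}

\begin{proof}
Being a barbed bisimulation is an arithmetical property of a relation, and
$\Sigma^1_1$ is closed under number quantifiers. Since there are only countably
many contexts, $\simeq$ and $\bcl$ are $\Sigma^1_1$. Item (2) follows by applying
Theorem~\ref{t:univ} to $\simeq$ itself.

For the lower bound in (1), let $X$ be a $\Sigma^1_1$-complete set, and fix
$n_0\in X$. Let $m\equiv n$ hold if $m=n$ or $m,n\in X$. Then $n\in X$ iff
$M_n\asymp M_{n_0}$.

A $\Sigma^1_1$-complete set is not $\Pi^1_1$. This gives (4). It also gives (3),
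since the relation $\mathcal T(M)=\mathcal T(N)$ would be hyperarithmetical.
Finally, contextual equivalence contains barbed congruence and is $\Pi^0_2$,
which gives (5).
\end{proof}

\begin{remark}
Item (3) applies when $\mathcal T(M)$ is the set of labelled positions of a tree
computed from $M$ in the manner of B\"ohm, L\'evy-Longo or Eager Trees. It also
applies when $\mathcal T(M)$ is the set of types of $M$ in an effective
intersection type system. Item (1) further excludes comparing trees up to an
arithmetical relation, as is done for $\eta$-expansion. Item (4) covers
effective proof systems with an $\omega$-rule. The corollary does not exclude a
description of $\asymp$ by a bisimulation game with infinite branching, since
such games can themselves be $\Sigma^1_1$-complete.
\end{remark}

\section{Sequential evaluation with links}\label{s:trees}

In this section $\enc\cdot$ is $\Ls$. Neither of the mechanisms used above is
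available for this encoding: calls do not accumulate, and a term never calls a
name that it has created and exported. The observer can still see whether a name
it receives is a fresh one, and the trees must record this.

\subsection{Rigid Trees}

An \emph{extended term} $H$ is a $\lambda$-term or has the form $E[x@y]$. The
latter is regarded as a normal form. If $E$ is not the empty context, we define
an extended term $E\{z\}$, which describes how $E$ resumes on receiving the name
$z$. The definition is by cases on the innermost application of $E$:
\[
E\{z\}=E'[zN]\ \text{ if }E=E'[\hole N],
\qquad\qquad
E\{z\}=E'[V\langle z\rangle]\ \text{ if }E=E'[V\hole].
\]

\begin{definition}[Rigid Trees]
Trees are the possibly infinite expressions, taken up to renaming of bound
variables, generated by
\[
T::=\bot\mid\ret(z.T)\mid\call(x,\alpha,\kappa),
\qquad
\alpha::=y\mid z.T,
\qquad
\kappa::=\tail\mid z.T .
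\]
The \emph{Rigid Tree} of an extended term is defined corecursively, with $z$
fresh, by
\[
\RT(H)=\begin{cases}
\bot&\text{if $H$ diverges,}\\
\ret(z.\RT(V\langle z\rangle))&\text{if }H\Downarrow V,\\
\call(x,\;z.\RT(V\langle z\rangle),\;\kappa(E))&\text{if }H\Downarrow E[xV],\\
\call(x,\;y,\;\kappa(E))&\text{if }H=E[x@y],
\end{cases}
\]
where $\kappa(\hole)=\tail$, and $\kappa(E)=z.\RT(E\{z\})$ otherwise.
\end{definition}

The \emph{label} of a tree is obtained by replacing each immediate subtree $z.T$
with a symbol $*$. The order $\sqsubseteq$ is the largest relation such that
$T\sqsubseteq T'$ implies that either $T=\bot$, or $T$ and $T'$ have the same
label and their corresponding immediate subtrees are related. It is antisymmetric.

\begin{example}
In each of the following pairs the two terms have equal $\eta$-Eager Trees but
different Rigid Trees:
\[
xV\ \text{ and }\ I(xV),\qquad
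x\ \text{ and }\ \lambda z.xz,\qquad
x(yV)\ \text{ and }\ (\lambda z.xz)(yV).
\]
In the first pair, only $xV$ makes a tail call; this is the inequality observed
in~\cite{DHS22}. In the other two pairs, only the left-hand term passes to $x$
the very name that it has received.
\end{example}

\subsection{The process of a tree}

To a tree $T$ we associate a process $\Pro(T)p$. Formally it is given by one
constant for each subtree of $T$:
\begin{align*}
\Pro(\bot)p&=\nil,\\
\Pro(\ret(z.T))p&=\new w(\out pw\mid{!w(z,r).\Pro(T)r}),\\
\Pro(\call(x,\alpha,\kappa))p&=\new{w,q}(\out x{\hat w,\hat q}\mid P_\alpha\mid P_\kappa),
\end{align*}
where
\[
(\hat w,P_\alpha)=\begin{cases}
(y,\ \nil)&\text{if }\alpha=y,\\
(w,\ {!w(z,r).\Pro(T)r})&\text{if }\alpha=z.T,
\end{cases}
\qquad
(\hat q,P_\kappa)=\begin{cases}
(p,\ \nil)&\text{if }\kappa=\tail,\\
(q,\ q(z).\Pro(T)p)&\text{if }\kappa=z.T.
\end{cases}
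\]
We show that a term behaves as the process of its tree.

\begin{lemma}\label{l:div}
If $M$ diverges, then $\enc Mp\exn\nil$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:silent}, it suffices to show that $M\to M'$ implies
$\enc Mp\exn\tau.\enc{M'}p$. We use induction on the evaluation context. The base
case is Lemma~\ref{l:enc}(1). For $M=M_1N$, the induction hypothesis and a
private step give
\[
\enc{M_1N}p=\new q(\enc{M_1}q\mid q(y).R)
\exn\new q(\tau.\enc{M_1'}q\mid q(y).R)\sim\tau.\enc{M_1'N}p ,
\]
where $R$ is the continuation in the clause for application. For $M=VM_1$, let
$C=\new y(\enc{y:=V}\mid\new r(\hole\mid r(w).\out y{w,p}))$. Private steps give
$\enc{VN}p\sim\tau.C[\enc Nr]$ for all $N$, and $C[\tau.P]\sim\tau.C[P]$ for all
$P$. Hence $\enc{VM_1}p\exn\tau.\tau.C[\enc{M_1'}r]\sim\tau.\enc{VM_1'}p$.
\end{proof}

\begin{lemma}\label{l:cont}
If $E$ is not empty, then
$\enc{E[H]}p\wbc\new q(\enc Hq\mid q(z).\enc{E\{z\}}p)$.
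\end{lemma}

\begin{proof}
For $E=V\hole$ this is Lemma~\ref{l:enc}(3), whose proof applies to extended
terms. For $E=\hole N$ we have by definition
\[
\enc{HN}p=\new q\big(\enc Hq\mid q(z).\new r(\enc Nr\mid r(w).\out z{w,p})\big),
\]
and $\enc{zN}p$ expands the process after $q(z)$, again by Lemma~\ref{l:enc}(3).

Otherwise $E=E'[F]$, where $F$ has one of these two forms and $E'$ is not empty.
Let $R=q'(z').\enc{E'\{z'\}}p$. We use the induction hypothesis for $E'$ in the
first and last steps:
\begin{align*}
\enc{E'[F[H]]}p
&\wbc\new{q'}\big(\new q(\enc Hq\mid q(z).\enc{F\{z\}}q')\mid R\big)\\
&\sim\new q\big(\enc Hq\mid q(z).\new{q'}(\enc{F\{z\}}q'\mid R)\big)\\
&\wbc\new q\big(\enc Hq\mid q(z).\enc{E'[F\{z\}]}p\big).
\end{align*}
The middle step holds, under all substitutions, because no output at the private
name $q'$ is available before the input at $q$. Finally, $E'[F\{z\}]=E\{z\}$.
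\end{proof}

\begin{proposition}\label{p:canon}
For every extended term $H$, $\enc Hp\wbc\Pro(\RT(H))p$.
\end{proposition}

\begin{proof}
We define a system with one equation for each $H$. The parameters of $X_H$ are
the free variables of $H$, together with $p$. The body is the clause of $\Pro$
for the root of $\RT(H)$, in which the process of each immediate subtree
$\RT(H')$ is replaced by a call to $X_{H'}$. The system is asynchronous and
guarded, and its syntactic solution unfolds to the processes $\Pro(\RT(H))p$.

The processes $\enc Hp$ are also a solution. If $H$ diverges, this is
Lemma~\ref{l:div}. Otherwise, by Lemma~\ref{l:enc}(1), we may replace $H$ by its
normal form. For a value, the equation then holds by definition. For $E[xV]$ it
follows from Lemmas~\ref{l:cont} and~\ref{l:enc}(2), and for $E[x@y]$ from
Lemma~\ref{l:cont}.

In the syntactic solution, the subject of every output is a parameter or a
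received name, whereas the subject of every input is created by a restriction.
Along ground transitions these two sets of names remain disjoint, so no
$\tau$-transition ever occurs. The result follows from Theorem~\ref{t:usol}.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{l:test}
Let $T\not\sqsubseteq T'$ have finitely many free variables, and let $c$ be a
fresh name. There is a finite input-prefixed process $U$ such that
$(\Pro(T)p\mid U){\Downarrow_c}$ holds and $(\Pro(T')p\mid U){\Downarrow_c}$ does not.
\end{lemma}

\begin{proof}
There is a position at which $T$ is not $\bot$ and the two labels differ, while
the labels above it agree. We use induction on its depth. The process of a tree
other than $\bot$ has a single transition, which is an output. After this
output, what remains of the process can only perform inputs, and only at the
fresh names that have just been emitted.

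Suppose that the labels differ at the root. If $T'=\bot$, or if the two
processes emit at different names, $U$ receives the output of $\Pro(T)p$ and then
signals $\overline c$. Otherwise $T=\call(x,\alpha,\kappa)$ and
$T'=\call(x,\alpha',\kappa')$. We take $U=x(w,q).U'$, where $U'$ is given by any
applicable line below, and $u,r$ are fresh:
\[
\begin{array}{ll}
\alpha=y,\ \alpha'\ne y: & U'=\out y{u,r}\mid w(u',r').\overline c\\
\alpha=z.T_1,\ \alpha'\text{ a variable}: & U'=\out w{u,r}.\overline c\\
\kappa=\tail,\ \kappa'\ne\tail: & U'=\out pu\mid q(u').\overline c\\
\kappa\ne\tail,\ \kappa'=\tail: & U'=\out qu.\overline c
\end{array}
\]
In each case, with $T$ the first communication is followed by a second one,
which releases $\overline c$. With $T'$ no second communication is possible.

Suppose now that the root labels agree, and that $T_1\not\sqsubseteq T_1'$ for
corresponding immediate subtrees $z.T_1$ and $z.T_1'$. Let $U_1$ be the test for
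$T_1$ and $T_1'$ given by the induction hypothesis, at a location $p_1$. We take
$p_1=p$ in the last case below, and $p_1$ fresh in the others. With $w,q$ fresh, let
\[
U=\begin{cases}
p(w).(\out w{z,p_1}\mid U_1)&\text{for the subtree of $\ret$,}\\
x(w,q).(\out w{z,p_1}\mid U_1)&\text{for the argument of a call to $x$,}\\
x(w,q).(\out qz\mid U_1)&\text{for the continuation of a call to $x$.}
\end{cases}
\]
The first two $\tau$-transitions of $\Pro(T)p\mid U$ are uniquely determined,
and there is no barb $c$ before they have occurred. After garbage collection they
lead to $\Pro(T_1)p_1\mid U_1$. The same holds for $T'$, so the induction
hypothesis applies.
\end{proof}

\subsection{Completeness and Full Abstraction}

\begin{theorem}[Full abstraction for Rigid Trees]\label{t:trees}
For all $\lambda$-terms $M$ and $N$,
\[
\Ls\enc Mp\le\Ls\enc Np\quad\text{iff}\quad\RT(M)\sqsubseteq\RT(N).
\]
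Moreover, $\wbc$, barbed congruence and contextual equivalence all relate
$\Ls\enc Mp$ and $\Ls\enc Np$ exactly when $\RT(M)=\RT(N)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:canon}, we may replace the encodings by $\Pro(\RT(M))p$
and $\Pro(\RT(N))p$. If $\RT(M)\not\sqsubseteq\RT(N)$, Lemma~\ref{l:test} gives
a separating context.

If $\RT(M)\sqsubseteq\RT(N)$, then the unfolding of the first process is
obtained from that of the second by replacing some subprocesses with $\nil$.
This relation between processes is preserved by contexts and is a strong
simulation. It is therefore included in $\le$.

Finally, equality of the trees implies $\wbc$, by Proposition~\ref{p:canon}.
This implies barbed congruence, and hence contextual equivalence. By the first
part and the antisymmetry of $\sqsubseteq$, contextual equivalence implies
equality of the trees.
\end{proof}

\section{Conclusion}\label{s:concl}

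We have classified the equivalences that Milner's call-by-value encodings induce
under barbed congruence, in the $\pi$-calculus and in \AL. Trees are obtained
when evaluation is sequential and the observer cannot intercept the calls of a
term to its own functions. Interception can be prevented by the encoding, as in
$\V'$, or by the calculus, as in \AL. In each of the remaining cases the induced
equivalence is as complex as barbed congruence on arbitrary processes. Thus
sequential evaluation is necessary for the \AL\ theorem of~\cite{DHS22}, and so
is some restriction on observers, even if one is willing to change the trees.

For the three universal encodings we have shown that contextual equivalence
induces a strictly coarser relation than barbed congruence. We have not
characterised that relation. It is $\Pi^0_2$, so our lower bound does not stand
in the way of a description by finite approximants.

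We have not treated the parallel encoding into Internal $\pi$, whose links are
recursively defined. As in~\cite{DHS22}, we have also worked throughout with the
polyadic form of the encodings rather than Milner's monadic one.

\begin{thebibliography}{99}

\bibitem{DHS19} A.~Durier, D.~Hirschkoff and D.~Sangiorgi.
Divergence and unique solution of equations.
\emph{Logical Methods in Computer Science}, 15(3), 2019.

\bibitem{DHS22} A.~Durier, D.~Hirschkoff and D.~Sangiorgi.
Eager functions as processes (long version). arXiv:2202.03187, 2022.

\bibitem{FFH12} E.~Fokina, S.-D.~Friedman, V.~Harizanov, J.~Knight, C.~McCoy and
A.~Montalb\'an. Isomorphism relations on computable structures.
\emph{Journal of Symbolic Logic}, 77(1), 2012.

\bibitem{FS17} Y.~Forster and G.~Smolka.
Weak call-by-value lambda calculus as a model of computation in Coq.
In \emph{Proc.\ ITP}, 2017.

\bibitem{FG05} C.~Fournet and G.~Gonthier.
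A hierarchy of equivalences for asynchronous calculi.
\emph{Journal of Logic and Algebraic Programming}, 63(1), 2005.

\bibitem{JS26} G.~Jaber and D.~Sangiorgi.
Games, mobile processes, and functions: alternating, concurrent, and
well-bracketed semantics.
\emph{Logical Methods in Computer Science}, 22(4), 2026.

\bibitem{JS08} P.~Jan\v{c}ar and J.~Srba.
Undecidability of bisimilarity by Defender's forcing.
\emph{Journal of the ACM}, 55(1), 2008.

\bibitem{Las05} S.~B.~Lassen.
Eager normal form bisimulation. In \emph{Proc.\ LICS}, 2005.

\bibitem{MS04} M.~Merro and D.~Sangiorgi.
On asynchrony in name-passing calculi.
\emph{Mathematical Structures in Computer Science}, 14(5), 2004.

\bibitem{Mil90} R.~Milner.
Functions as processes. Research Report 1154, INRIA, 1990.

\bibitem{Mil92} R.~Milner.
Functions as processes.
\emph{Mathematical Structures in Computer Science}, 2(2), 1992.

\bibitem{Rog67} H.~Rogers.
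\emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem{SS23} K.~Sakayori and D.~Sangiorgi.
Extensional and non-extensional functions as processes.
In \emph{Proc.\ LICS}, 2023.

\bibitem{San93} D.~Sangiorgi.
\emph{Expressing Mobility in Process Algebras: First-Order and Higher-Order
Paradigms}. PhD thesis, University of Edinburgh, 1993.

\bibitem{San00} D.~Sangiorgi.
Lazy functions and mobile processes.
In \emph{Proof, Language, and Interaction: Essays in Honour of Robin Milner}.
MIT Press, 2000.

\bibitem{SW01} D.~Sangiorgi and D.~Walker.
\emph{The $\pi$-calculus: a Theory of Mobile Processes}.
Cambridge University Press, 2001.

\bibitem{SX18} D.~Sangiorgi and X.~Xu.
Trees from functions as processes.
\emph{Logical Methods in Computer Science}, 14(3), 2018.

\bibitem{XS26} M.~Xiao and Y.~Sun.
Tree equivalence of higher-order recursion schemes is undecidable.
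arXiv:2610.39678, 2026.

\end{thebibliography}

\appendix

\section{List of symbols for behavioural relations}\label{a:symbols}

\begin{center}
\begin{tabular}{ll}
$\sim$ & strong bisimilarity, on processes or on nodes\\
$\approx$, $\wbc$ & weak early bisimilarity, and its closure under substitutions\\
$\exn$ & expansion\\
$\bb$ & barbed bisimilarity, on processes and nodes\\
$\simeq$, $\bcl$ & barbed congruence in $\pi$ and in \AL\\
$\le$ & contextual preorder in $\pi$\\
$\sqsubseteq$ & approximation order on Rigid Trees
\end{tabular}
\end{center}

\section{Proofs of the auxiliary lemmas (Section~\ref{s:back})}\label{a:proofs}

\begin{proof}[Proof of Lemma~\ref{l:laws}]
The hypotheses of each item are preserved by substitutions, so it suffices to
prove the laws as stated. Items (1) and (2) are immediate from the transition rules.

For (3), consider all pairs $(\new x(P\mid{!x(\tilde z).R}),\,P')$ as in the
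statement, up to structural congruence. The condition on $x$ is preserved by
transitions, since $x$ is private and is never sent. A communication at $x$ on
the left replaces one output $\out x{\tilde b}$ by $R\{\tilde b/\tilde z\}$, and
leaves $P'$ unchanged. Any other transition on the left is a transition of $P$
that does not involve $x$, and $P'$ has the same transition. To match a
transition of $P'$, the left-hand process first consumes its finitely many
unguarded outputs at $x$, and then performs the same transition. Hence the pairs
form an expansion relation.

For (4), consider the pairs $(S\mid P,\,S\mid Q)$ in which $Q$ is obtained from
$P$ by putting copies of $S$ in parallel with some subterms, without capturing
free names of $S$. Unguarded copies can be removed, using structural congruence
and $S\mid S\sim S$. Once this is done, the two processes have the same
transitions, and their derivatives again form such a pair. So the pairs form a
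strong bisimulation up to $\sim$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:silent}]
The only transition of $\tau.Q$ is silent. So if $P\arr\mu P'$, then $\mu=\tau$,
and $P'\exn\tau.Q$ or $P'\exn Q$. In both cases $P'\exn Q$. For the second
claim, it follows that the pairs $(P,\nil)$ with $P\exn P_n$ for some $n$ form
an expansion relation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:upto}]
Let $\mathcal S$ be the least reflexive relation that contains $\R$ and is
preserved by all operators. It is symmetric and closed under substitutions.
Write $P\mathrel{\mathcal S'}Q$ if $P\exn P_0$, $Q\exn Q_0$ and
$P_0\mathrel{\mathcal S}Q_0$ for some $P_0,Q_0$.

We claim that $P\mathrel{\mathcal S}Q$ and $P\arr\mu P'$ imply
$Q\Arr{\hat\mu}Q'$ with $P'\mathrel{\mathcal S'}Q'$. We use induction on the
derivation of $P\mathrel{\mathcal S}Q$. For a pair in $\R$ this is the
hypothesis of the lemma, and for an identical pair it is trivial. For a prefix
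or a replicated input, the derivatives are related by $\mathcal S$, by closure
under substitutions. For restriction and parallel composition, the weak
transitions given by the induction hypothesis combine into the required one. The
derivatives are related by $\mathcal S'$, because both $\exn$ and $\mathcal S$
are preserved by these two operators.

Now let $P\mathrel{\mathcal S'}Q$, with $P_0$ and $Q_0$ as above. A transition
of $P$ is matched by at most one transition of $P_0$. By the claim it is then
matched by a weak transition of $Q_0$, and hence by a weak transition of $Q$.
The derivatives are in $\mathcal S'$, since $\exn$ is transitive. Thus
$\mathcal S'$ is a weak bisimulation. It contains $\R$, which is closed under
substitutions, so ${\R}\subseteq{\wbc}$.
\end{proof}

\end{document}
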